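\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{MainTh}{Main Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\FF{\mathcal{F}}
\newcommand\eps{\varepsilon}
\newcommand\Int{\operatorname{Int}}

\begin{document}

\title[Morse mappings of surfaces and elliptic equations]
{Path-components of spaces of Morse mappings of surfaces via elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact connected surface and $P$ the line or the circle. By a theorem of Matveev, Sharko and Maksymenko, a Morse mapping $M\to P$ is determined, up to deformation through Morse mappings, by its homotopy class, its numbers of critical points of each index, and its signs along $\partial M$. We give a short proof that treats all surfaces and both targets at once. Once its extrema are replaced by logarithmic poles, a Morse mapping satisfies a linear elliptic equation. We join the equations of two mappings by a segment and obtain the deformation from the solutions.
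\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a smooth compact connected surface, orientable or not and possibly with boundary, and let $P$ be $\R$ or $S^1$. This note concerns the path-components of the space $\FF(M,P)$ of Morse mappings $M\to P$.

For $P=\R$ they were described independently by S.~V.~Matveev, whose argument appears in E.~Kudryavtseva's paper~\cite{Kudr}, and by V.~V.~Sharko~\cite{Sharko}. S.~Maksymenko~\cite{Maks99,Maks} settled the case $P=S^1$ and found another proof for $P=\R$. The answer, called the Main Theorem below, is that the evident invariants are complete: the homotopy class, the number of critical points of each index, and the sign of the outward derivative on each boundary circle.

These proofs reduce the problem to combinatorics and then realize a list of elementary moves by deformations. We obtain the deformation from the single formula~\eqref{equ:v}, followed by a small perturbation and a cut-off. The reason this works is that a symmetric $2\times2$ matrix of trace zero is either zero or non-degenerate. So in a family of solutions of elliptic equations on a surface no Hessian has rank one, whereas a generic birth or death of critical points needs a Hessian of rank one.

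The method has several sources. The idea of interpolating between equations rather than between their solutions is due to M.~Floater and C.~Gotsman~\cite{FG}, who used it to deform drawings of planar graphs. On the torus the interpolated linear systems may have no solution, and J.~Erickson and P.~Lin~\cite{EL} overcame this by rescaling the equations. Our balanced operators are the continuous version of their device. The question of when a closed Morse $1$-form is harmonic for some metric was answered by E.~Calabi~\cite{Calabi}. His condition is global, and we avoid it by allowing first-order terms. A link between spaces of Morse functions and real-normalized meromorphic differentials is pointed out by Kudryavtseva~\cite{Kudr21}, and N.~A'Campo~\cite{ACampo} obtains pants decompositions from harmonic functions with logarithmic poles. We know of no earlier proof of the Main Theorem along these lines.

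\section{Preliminaries}
We identify $S^1$ with $\R/\mathbb{Z}$. For either target, the differential of $f:M\to P$ is then a real $1$-form, and one can add to $f$ any real function. Two smooth mappings $f,g:M\to P$ are homotopic exactly when $g=f+h$ for a smooth $h:M\to\R$. In a chart with coordinates $(x,y)$ we write $r=\sqrt{x^2+y^2}$.

\subsection{Morse mappings and $\Sigma$-homotopies}
We use the terminology of~\cite{Maks}. A smooth mapping $f:M\to P$ is \emph{Morse} if it is constant on every component of $\partial M$ and its critical points are non-degenerate and lie in $\Int M$. Critical points of index $0$ or $2$ are \emph{extrema}, and those of index $1$ are \emph{saddles}. The space $\FF(M,P)$ carries the compact-open $C^\infty$ topology, and a path in it is a \emph{$\Sigma$-homotopy}. The paths we construct are piecewise smooth.

\subsection{Invariants of $\Sigma$-homotopies}
Let $c_i(f)$ be the number of critical points of $f$ of index $i$. For a component $V$ of $\partial M$, let $\eps_f(V)=\pm1$ be the sign of the outward derivative of $f$ along $V$; accordingly $V$ is \emph{positive} or \emph{negative}. The \emph{critical type} $K(f)$ consists of the homotopy class of $f$, the numbers $c_0(f),c_1(f),c_2(f)$, and the function $\eps_f$.

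\begin{MainTh}[Matveev~\cite{Kudr}, Sharko~\cite{Sharko}, Maksymenko~\cite{Maks}]
Morse mappings $f,g:M\to P$ are $\Sigma$-homotopic if and only if $K(f)=K(g)$.
\end{MainTh}

By compactness of $M$ and the implicit function theorem, $K$ is locally constant on $\FF(M,P)$. This gives necessity, and the rest of the paper proves sufficiency.

For comparison we recall what the earlier proofs require. Matveev and Sharko first pass to functions with the least number of critical points. Matveev then connects their spines by elementary transformations, and Sharko applies Nielsen's theorem on bases of free groups to chord diagrams. (A proof by H.~Zieschang for real functions on closed orientable surfaces is mentioned in~\cite{Kudr10}; we have not seen it.) Maksymenko brings the Kronrod--Reeb graph to a canonical form and examines generators of the mapping class group one by one, with separate lists for orientable and non-orientable surfaces. For $P=S^1$ he uses in addition either generators of the Torelli group and of a stabilizer in the symplectic group, or an induction that reduces the problem to the real case by cutting along level sets.

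None of these tools is used here, nor is the classification of surfaces or the cancellation of critical points. In their place we use three textbook facts about linear elliptic equations, (E1)--(E3) below. They hold in every dimension and do not concern Morse mappings.

\subsection{Plan of the present proof}
After an isotopy, $g-f$ is locally constant near the extrema and the boundary, and we replace all of these by logarithmic poles. The resulting mappings satisfy elliptic equations $L_0F=0$ and $L_1G=0$. If $L_0$ and $L_1$ are suitably scaled, the operators $(1-t)L_0+tL_1$ have solutions that form a path from $F$ to $G$. By Sard's theorem a nearby path has no degenerate critical points. Finally we cut off the poles.

\subsection{Structure of the paper}
Section~\ref{sect:ell} collects what we need about elliptic operators. Section~\ref{sect:red} reduces the theorem to a statement about closed surfaces. That statement is proved in Section~\ref{sect:main}, except for the general position lemma, which is proved in Section~\ref{sect:generic}.

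\section{Elliptic operators}\label{sect:ell}
Let $N$ be a closed connected surface with a fixed Riemannian metric. Integrals are taken with respect to its area measure, so no orientation is needed. By an \emph{elliptic operator} we mean a differential operator on $N$ of the local form
\[
L=\sum_{i,j} a_{ij}\,\partial_i\partial_j+\sum_i b_i\,\partial_i ,
\]
with smooth real coefficients and $(a_{ij})$ symmetric and positive definite. As there is no term of order zero, $Lu$ is a well-defined real function also when $u$ takes values in $S^1$. Convex combinations of elliptic operators are elliptic, and so are their multiples by positive functions.

\begin{lem}\label{lm:saddle}
Suppose that $Lu=0$ near a critical point $z$ of $u$. If the Hessian of $u$ at $z$ is not the zero matrix, then it is non-degenerate.
\end{lem}
\begin{proof}
In coordinates for which $(a_{ij}(z))$ is the identity matrix, the equation at $z$ says that the Hessian has trace zero. So its eigenvalues are $\lambda$ and $-\lambda$.
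\end{proof}

The formal adjoint $L^*$ is the sum of an elliptic operator with the same $a_{ij}$ and of multiplication by the function $L^*1$. Let $H^k$, $k\in\mathbb{Z}$, be the Sobolev spaces of $N$. The following facts are classical. In them $L$ is elliptic and $c$ is any smooth real function.

\begin{itemize}
\item[(E1)] \emph{Strong maximum principle} \cite[\S3.2]{GT}. If a smooth function $u\ge0$ satisfies $(L+c)u=0$ on $N$, then $u>0$ everywhere or $u\equiv0$.
\item[(E2)] \emph{Regularity and the Fredholm alternative} \cite[\S\S18.1, 19.2]{Hor}. A distribution $u$ is smooth on every open set on which $(L+c)u$ is smooth. The operator $L:H^{k+2}\to H^k$ is Fredholm of index zero, and its image is the annihilator of $\ker L^*$.
\item[(E3)] \emph{Unique continuation} \cite{Aron}, \cite[\S17.2]{Hor}. A solution of $Lu=0$ on a connected open set is zero if it vanishes on a non-empty open subset.
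\end{itemize}

Applying (E1) to $u-\min u$, we see that $\ker L$ consists of the constants. Call $L$ \emph{balanced} if $L^*1=0$, that is, if $\int_N Lu=0$ for all smooth $u:N\to\R$. Let $H^k_\circ\subset H^k$ be the subspace of elements with integral zero.

\begin{lem}\label{lm:balanced}
{\rm(1)} For every elliptic operator $L$ there is a smooth function $m>0$ such that $mL$ is balanced.

{\rm(2)} If $L$ is balanced, then $L:H^{k+2}_\circ\to H^k_\circ$ has a bounded inverse $L^{-1}$ for every $k$, and $L^*$ is also a balanced elliptic operator.

{\rm(3)} If $L_0$ and $L_1$ are balanced, then so is $L_t=(1-t)L_0+tL_1$ for $t\in[0,1]$. If $\rho$ is smooth and $\int_N\rho=0$, then $(L_t^{-1}\rho)(x)$ is smooth in $(t,x)$.
\end{lem}
\begin{proof}
(1) This is the standard argument for an invariant density, compare~\cite{Gaud}. The index of $L$ is zero, so $\ker L^*$ is spanned by one smooth function $m\not\equiv 0$. If $m$ took both signs, there would be a smooth $\rho>0$ with $\int_N m\rho=0$. By (E2), $\rho=Lu$ for a smooth $u$. This is impossible, because $Lu\le0$ at a maximum point of $u$. So we may take $m\ge0$, and then $m>0$ by (E1). Finally, $\int_N mLu=\int_N uL^*m=0$ for all $u$.

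(2) The operator $L^*$ has no term of order zero, and $(L^*)^*1=L1=0$. So it is elliptic and balanced. Both $\ker L$ and $\ker L^*$ consist of the constants, and (E2) gives the inverse.

(3) The condition $L^*1=0$ is linear in $L$. Inversion of bounded operators is smooth, so $t\mapsto L_t^{-1}\rho$ is a smooth path in every $H^k$. Now apply the Sobolev embedding theorem.
\end{proof}

\section{Reduction of the problem}\label{sect:red}
We show that the Main Theorem follows from the next statement.

\begin{prop}\label{pr:closed}
Let $N$ be a closed connected surface, and let $f$ and $g=f+h$ be Morse mappings $N\to P$ with the same, possibly empty, set $S$ of extrema. Suppose that $h:N\to\R$ is locally constant near $S$. Then there is a $\Sigma$-homotopy $f+h_t$ from $f$ to $g$ in which all the functions $h_t:N\to\R$ are locally constant on one neighborhood of $S$.
\end{prop}

Let $f,g:M\to P$ be Morse mappings with $K(f)=K(g)$. We may replace $g$ by $g\circ\psi$ for any diffeomorphism $\psi$ isotopic to the identity, since the isotopy yields a $\Sigma$-homotopy.

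\subsection{Step 1}
By the Morse lemma, the extrema of $f$ are the centers of disjoint coordinate disks in $\Int M$ on which $f=\mathrm{const}\pm r^2$. Take such disks for $g$ too, all of one radius, and pair them with the disks of $f$ so that the indices agree. The function $r^2$ is invariant under reflection, so if $M$ is orientable we may assume that all these charts are positively oriented. By the disk theorem \cite[Ch.~8, \S3]{Hirsch}, an isotopy of $M$ carries the parametrized disks of $f$ to those of $g$.

Next, $\partial M$ has a collar with coordinates $(x,s)$, $x\in\partial M$, $s\ge 0$, in which $f(x,s)=f(x)-\eps_f\,s$. There is such a collar for $g$ as well, and $\eps_g=\eps_f$. By the uniqueness of collars \cite[Ch.~8]{Hirsch}, an isotopy supported near $\partial M$ carries the first collar to the second for small $s$.

We may therefore assume that $f$ and $g$ have the same extrema, and that $df=dg$ near these points and near $\partial M$. Since $f$ and $g$ are homotopic, $g=f+h$ for a real function $h$, which is locally constant near the extrema and near $\partial M$.

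\subsection{Step 2}
Collapse each boundary circle $V$ to a point. Around this point take polar coordinates consisting of $r=\sqrt{s}$ and an angular coordinate on $V$. We obtain a smooth closed surface $N$ on which $f$ and $g$ are Morse, and the new points are extrema of both. Let $h_t$ be given by Proposition~\ref{pr:closed}. These functions are constant near each new point, so they lift to smooth functions on $M$ that are locally constant near $\partial M$. Hence $f+h_t$ is a $\Sigma$-homotopy from $f$ to $g$ on $M$.

\section{Proof of the Main Theorem}\label{sect:main}
It remains to prove Proposition~\ref{pr:closed}. Adding a constant to $g$ is achieved by a $\Sigma$-homotopy of the required kind, so we assume that $\int_N h=0$.

Choose $0<R\le 1/2$ and disjoint coordinate disks $D_p=\{r\le R\}$, centered at the points $p\in S$, on which $h$ is constant and
\[
f=f(p)+\sigma_p r^2,\qquad \sigma_p=\pm1 .
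\]
Fix a smooth non-increasing function $\chi$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$.

\subsection{Replacing extrema by poles}
Define $\theta:N\setminus S\to\R$ by
\[
\theta=\sigma_p\,\chi(r/R)\,(\log r-r^2)\quad\text{on } D_p\setminus\{p\},
\]
and by $\theta=0$ outside the disks. The function $\log r-r^2$ is negative and increasing on $(0,1/2]$, so $\sigma_p\partial_r\theta\ge0$. Consequently the mappings
\[
F=f+\theta,\qquad G=g+\theta=F+h
\]
of $N\setminus S$ to $P$ have no critical points in the disks, and all their critical points are non-degenerate saddles. Near $p$ each of them equals $\mathrm{const}+\sigma_p\log r$.

\subsection{Joining the equations}
Every point of $N$ thus lies in a chart in which $F$ is, up to an additive constant, one of the harmonic functions
\[
x,\qquad x^2-y^2,\qquad \pm\log r .
\]
Cover $N$ by finitely many such charts. Let $\Delta_i$ be the Euclidean Laplacian of the $i$-th chart and $\{\lambda_i\}$ a subordinate partition of unity. Then $L_0=\sum\lambda_i\Delta_i$ is an elliptic operator on the whole of $N$, and $L_0F=0$ on $N\setminus S$. In the same way we get $L_1$ with $L_1G=0$ on $N\setminus S$. Multiplying the operators by positive functions preserves these equations, so by Lemma~\ref{lm:balanced}(1) we may take both to be balanced.

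In particular $\int_N L_1h=0$, and we can put
\begin{equation}\label{equ:v}
L_t=(1-t)L_0+tL_1,\qquad v_t=t\,L_t^{-1}(L_1h),\qquad t\in[0,1].
\end{equation}
By Lemma~\ref{lm:balanced}(3), $v_t$ is a smooth family of real functions on $N$. Clearly $v_0=0$ and $v_1=h$. On $N\setminus S$ we have
\begin{equation}\label{equ:sol}
L_t(F+v_t)=(1-t)L_0F+tL_1(F+h)=0 .
\end{equation}
So $F+v_t$ is a path of solutions from $F$ to $G$. In Section~\ref{sect:generic} we put it in general position and obtain the following lemma.

\begin{lem}\label{lm:generic}
There is a smooth family of functions $u_t:N\to\R$, $t\in[0,1]$, such that $u_0=0$, $u_1=h$, and no $F+u_t$ has a degenerate critical point in $N\setminus S$.
\end{lem}

\subsection{Removing the poles}
Write $F+u_t=f+q_t$, where $q_t=\theta+u_t$. As $r\to0$ we have $\sigma_p\partial_r\theta\to+\infty$, while $du_t$ is bounded uniformly in $t$. So there is $\delta\in(0,R)$ such that $\sigma_p\partial_rq_t\ge0$ for $0<r\le\delta$ and all $p$ and $t$. Let $C$ bound all the $|q_t|$ on the annuli $\delta/2\le r\le\delta$. Put $\chi_\delta(r)=\chi(r/\delta)$, and define
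\[
k_t=(1-\chi_\delta)\,q_t-\sigma_pC\chi_\delta\quad\text{on }D_p,
\]
and $k_t=q_t$ outside the disks. This is a smooth family of functions on $N$, and $k_t=-\sigma_pC$ for $r\le\delta/2$. For $0<r\le\delta$,
\begin{equation}\label{equ:mono}
\sigma_p\partial_rk_t=(1-\chi_\delta)\,\sigma_p\partial_rq_t-\chi_\delta'\,(\sigma_pq_t+C)\ \ge\ 0 .
\end{equation}
Since $\sigma_p\partial_r f=2r$, the only critical point of $f+k_t$ with $r\le\delta$ is the non-degenerate extremum $p$. Outside these small disks $f+k_t=F+u_t$. Hence $f+k_t$ is Morse for every $t$.

It remains to adjust the ends. For $t=0,1$ the function $u_t$ is constant on $D_p$, so \eqref{equ:mono} holds on all of $D_p\setminus\{p\}$. Outside the disks, $k_0=0$ and $k_1=h$. Therefore the straight segments from $f$ to $f+k_0$ and from $f+k_1$ to $f+h$ also consist of Morse mappings. The three paths together join $f$ to $g$, and along them the difference with $f$ is constant on each disk $\{r\le\delta/2\}$. This proves Proposition~\ref{pr:closed} and the Main Theorem. \qed

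\section{Proof of Lemma~\ref{lm:generic}}\label{sect:generic}
Put $F_t=F+v_t$. Let $Z\subset[0,1]\times(N\setminus S)$ be the set of pairs $(t,x)$ such that $x$ is a degenerate critical point of $F_t$. It is compact, because $|dF|\to\infty$ at $S$. It lies over the open interval $(0,1)$, because $F_0=F$ and $F_1=G$.

We will perturb $F_t$ so that \eqref{equ:sol} stays true near $Z$. The next claim provides enough perturbations. Its proof is the duality argument of the Lax--Malgrange approximation theorem~\cite{Lax,Mal}. The combination of unique continuation with transversality is familiar from the work of K.~Uhlenbeck~\cite{Uhl}.

\begin{claim}\label{clm:span}
Let $(s,z)\in Z$ and $\eta\in T_z^*N$. There is a smooth family of functions $\varphi_t:N\to\R$ such that $\varphi_0=\varphi_1=0$, $d\varphi_s(z)=\eta$, and $(L_t\varphi_t)(x)=0$ for all $(t,x)$ in a neighborhood of $Z$.
\end{claim}
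\begin{proof}
The mapping $F_s$ is not constant. This is clear if $S\ne\varnothing$. If $S=\varnothing$, then $f$ has no extrema and so is not null-homotopic, and $F_s$ is homotopic to $f$. Thus $F_s$ has a regular point. We can therefore choose a closed disk $U\subset N\setminus S$ and a closed interval $J\subset(0,1)$, with $s\in\Int J$, such that $J\times U$ is disjoint from $Z$.

Let $\tau$ be a smooth function supported in $J$ with $\tau(s)=1$. Let $E$ be the space of smooth functions $\rho$ supported in $U$ with $\int_N\rho=0$. For $\rho\in E$ the family $\varphi_t=\tau(t)L_t^{-1}\rho$ vanishes at $t=0,1$, and $L_t\varphi_t=\tau(t)\rho$ vanishes outside $J\times U$. So it suffices to show that the linear map
\[
E\to T_z^*N,\qquad \rho\mapsto d(L_s^{-1}\rho)(z),
\]
is onto.

If it is not, its image annihilates some non-zero $\xi\in T_zN$. The distribution $T:u\mapsto du(z)\xi$ vanishes on constants. By Lemma~\ref{lm:balanced}(2), applied to $L_s^*$, we have $T=L_s^*w$ for some distribution $w$. Then
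\[
\langle w,\rho\rangle=\langle L_s^*w,\,L_s^{-1}\rho\rangle=T(L_s^{-1}\rho)=0
\qquad\text{for all }\rho\in E .
\]
Hence $w$ is constant on $\Int U$. As $L_s^*1=0$, we may subtract this constant and assume that $w=0$ there. On the connected set $N\setminus\{z\}$ we have $L_s^*w=0$, so $w$ vanishes on this set by (E2) and (E3).

Thus $w$ is supported at $z$. In a chart, $w=Q(\partial)\delta_z$, where $\delta_z$ is the Dirac measure and $Q$ is a polynomial, non-zero because $T\neq0$. Then $L_s^*w=Q_1(\partial)\delta_z$, where the leading form of $Q_1$ is the product of the leading form of $Q$ and the quadratic form $\sum a_{ij}(z)X_iX_j$ of $L_s$. So $L_s^*w$ has order at least two. But $T$ has order one, a contradiction.
\end{proof}

By the claim and the compactness of $Z$, there are families $\varphi^1_t,\dots,\varphi^n_t$ vanishing at $t=0,1$, and an open neighborhood $W$ of $Z$ in $(0,1)\times(N\setminus S)$, such that at every $(t,x)\in W$
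\begin{enumerate}
\item[(a)] $(L_t\varphi^j_t)(x)=0$ for all $j$;
\item[(b)] the covectors $d\varphi^j_t(x)$ span $T_x^*N$.
\end{enumerate}
For $\alpha\in\R^n$ put $F^\alpha_t=F_t+\sum_j\alpha_j\varphi^j_t$.

If $\alpha$ is small, then $W$ contains every pair $(t,x)$ for which $x$ is a degenerate critical point of $F_t^\alpha$. Otherwise there would be such pairs outside $W$ for a sequence $\alpha\to0$. They stay away from $S$, where $|dF|\to\infty$, so they would accumulate at a point of $Z\setminus W=\varnothing$.

By (b), the map $W\times\R^n\to T^*N$, $(t,x,\alpha)\mapsto dF^\alpha_t(x)$, is transverse to the zero section. By the parametric transversality theorem \cite[Ch.~3, Theorem~2.7]{Hirsch}, there are arbitrarily small $\alpha$ for which the map $(t,x)\mapsto dF^\alpha_t(x)$ on $W$ is transverse to the zero section too. Fix such an $\alpha$.

Let $(t,x)\in W$ and $dF_t^\alpha(x)=0$. Transversality means that, in local coordinates, the $2\times3$ matrix
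\[
\bigl(\ \partial_t\nabla F^\alpha_t(x)\ \big|\ \operatorname{Hess}F^\alpha_t(x)\ \bigr)
\]
has rank two. So the Hessian is not zero. By \eqref{equ:sol} and (a) we have $L_tF^\alpha_t=0$ on $W$, and Lemma~\ref{lm:saddle} shows that the Hessian is non-degenerate.

Hence the family $F^\alpha_t$ has no degenerate critical points, either in $W$ or outside it. The functions $u_t=v_t+\sum_j\alpha_j\varphi^j_t$ are as required. \qed

\end{document}
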